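\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lgg}{\log_2}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Qcake}{Q^{\mathrm{cake}}}
\newcommand{\Qchore}{Q^{\mathrm{chore}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{The Exact Query Complexity of Proportional\\ Cake Cutting and Chore Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proportional division gives each of $n$ agents at least $1/n$ of a
cake, or at most $1/n$ of a chore, by the agent's own measure. Even and
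Paz gave a protocol with $O(n\log n)$ queries in 1984. Lower bounds of
the same order are known, but their constants do not match the protocol.
We prove that the deterministic query complexity of both problems in the
Robertson--Webb model is exactly
$n\lceil\lgg n\rceil+n-2^{\lceil\lgg n\rceil}$. So the Even--Paz protocol
is optimal for every $n$. The lower bound allows disconnected pieces, and
it holds for densities arbitrarily close to $1$. For the cake we also
find the exact number of queries needed in $k$ rounds, for all $n$ and
$k$, and we show that it does not change when $1/n$ is replaced by any
smaller positive guarantee. For the chore, a guarantee $\beta$ costs
$\frac1\beta\lgg\frac1\beta+O(\frac1\beta)$ queries. The proofs bound the
length of each agent's piece in terms of the number of queries that the
agent has answered. They use a convex potential that is summed over a
tree of splits, and the topological Tverberg theorem.
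\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Proportional division and its query complexity}

\IEEEPARstart{P}{roportional} cake cutting \cite{Steinhaus48} divides the
interval $[0,1]$ among $n$ agents. Every agent has a private probability
measure on the interval and must receive a piece of measure at least
$1/n$. In chore division the interval is a burden. All of it must be
assigned, and every agent must receive measure at most $1/n$. In the
model of Robertson and Webb \cite{RobertsonWebb98,WoegingerSgall07}, a
protocol learns about the measures through two kinds of queries. An agent
either evaluates a given interval or cuts off an interval of a given
value. The question of how many steps a proportional division needs goes
back to Steinhaus \cite{Steinhaus48}. We count queries of both kinds.

Even and Paz \cite{EvenPaz84} divide the agents into two groups of nearly
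equal size with one query per agent, and then divide each group in the
same way. This takes
\begin{equation}\label{eq:Sintro}
  S(n)\ :=\ n\lceil\lgg n\rceil+n-2^{\lceil\lgg n\rceil}
\end{equation}
queries, for the cake as well as for the chore. Woeginger and Sgall
\cite{WoegingerSgall07} proved a lower bound $\Omega(n\log n)$ in a
restricted model with connected pieces. Edmonds and Pruhs
\cite{EdmondsPruhs11} proved it for all deterministic protocols, even
approximately proportional ones. Cseh and Fleiner \cite{CsehFleiner20}
extended it to unequal shares. Their adversary lets the shortest piece
that is known to have positive value shrink by a factor of at most $3$
per query, which gives $n\log_3n$ for equal shares. Farhadi and
Hajiaghayi \cite{FarhadiHajiaghayi18} proved $\Omega(n\log n)$ for the
chore. Br\^anzei, Paparas, and Recker \cite{BranzeiPaparasRecker20}
studied protocols that ask their queries in $k$ rounds. They obtained the
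order $kn^{1+1/k}$ for the cake with connected pieces.

Two recent results concern other measures of cost. Arndt, Moseley, Im,
and Pruhs \cite{Arndt26} gave a deterministic protocol with only $O(n)$
cuts, which uses $O(n^2)$ evaluations. Randomized protocols with
disconnected pieces need only $O(n)$ queries in expectation
\cite{Linear26}. For the total number of queries of a deterministic
protocol, these works leave the leading constant undetermined, both for
the cake and for the chore.

\subsection{Main result}

We show that no deterministic protocol saves a single query over
\eqref{eq:Sintro}. Table~\ref{tab:values} lists some values. We prove the
following.
\begin{itemize}
\item Proportional cake cutting and proportional chore division both need
  exactly $S(n)$ queries. This remains true if all densities are promised
  to lie in $[1-\eta,1+\eta]$, for any $\eta>0$ (Theorem~\ref{thm:main}).
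\item In $k$ rounds the cake needs exactly $S_k(n)$ queries, where $S_k$
  is the explicit function \eqref{eq:Sk}. The same number is needed to
  guarantee each agent any fixed value $\eps\in(0,\tfrac1n]$
  (Theorem~\ref{thm:rounds}).
\item To give each agent at most $\beta$ of a chore takes between
  $S(1/\beta)$ and $S(\lceil1/\beta\rceil)$ queries, however many agents
  are available (Theorem~\ref{thm:chore}).
\end{itemize}
All lower bounds allow arbitrary measurable pieces. All upper bounds give
each agent one interval.

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
\caption{The exact number of queries for proportional cake cutting. The
last row is also exact for chore division.}
\label{tab:values}
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}lrrrrrrrr@{}}
\toprule
$n$ & $2$ & $3$ & $4$ & $5$ & $6$ & $8$ & $10$ & $100$\\
\midrule
one round & $2$ & $6$ & $12$ & $20$ & $30$ & $56$ & $90$ & $9900$\\
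two rounds & $2$ & $5$ & $8$ & $13$ & $18$ & $30$ & $44$ & $1800$\\
three rounds & $2$ & $5$ & $8$ & $12$ & $16$ & $24$ & $36$ & $1100$\\
any number of rounds & $2$ & $5$ & $8$ & $12$ & $16$ & $24$ & $34$ & $672$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Motivation}\label{ss:motiv}

The number $S(n)$ is the least total length of a binary prefix code with
$n$ codewords \cite[Sec.~5.3.1]{Knuth98}. So it is the least value of
$t_1+\dots+t_n$ over nonnegative integers that satisfy Kraft's inequality
$\sum_i2^{-t_i}\le1$. Suppose that an adversary can force an agent who
answers $t$ queries to receive a piece of length at least $2^{-t}$. The
pieces are disjoint, so the numbers of queries then satisfy Kraft's
inequality. Our bound for rounds has this form. The use of length as the
resource for which the agents compete is due to Edmonds and Pruhs
\cite{EdmondsPruhs11}.

For the chore the adversary must keep the pieces short, and for nearly
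uniform densities it can change their lengths only slightly. Kraft's
inequality is not available in these cases. We use instead that every
query splits each set of known value into at most two parts. A split of a
mass $x+y$ into $x$ and $y$ lowers the sum of the terms $x\lgg x$ by at
most $x+y$, because the binary entropy is at most $1$. This would give
the bound $n\lgg n$. The piecewise linear extension of $S$ has the same
property (Lemma~\ref{lem:S}), and it gives the exact value.

\subsection{Organization}

Section~\ref{sec:model} describes the queries and the functions $S$ and
$S_k$. Section~\ref{sec:upper} gives the protocols. The theorems are
stated in Section~\ref{sec:main}, where they are reduced to three lower
bounds. Section~\ref{sec:adv} constructs an adversary, and
Sections~\ref{sec:chore} and~\ref{sec:near} derive two of the lower
bounds from it. Section~\ref{sec:rounds} proves the third.
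Section~\ref{sec:disc} discusses the scope of the results and what
remains open.

\section{Model}\label{sec:model}

There are $n\ge2$ agents. A \emph{valuation} is a probability measure on
$[0,1]$ that has a density. It is \emph{positive} if its density is
positive almost everywhere. For $0<\eta<1$, let $\cV_\eta$ be the set of
valuations whose density takes values in $[1-\eta,1+\eta]$. We write
$|X|$ for the length, that is, the Lebesgue measure, of a set $X$. Sets
of length zero are ignored throughout.

\begin{definition}[Queries and protocols]\label{def:rw}
Agent $i$ has a valuation $v_i$ and answers two kinds of queries.
\begin{itemize}
\item $\Eval_i(x,y)$, with $0\le x\le y\le1$, returns $v_i([x,y])$.
\item $\Cut_i(x,\alpha)$, with $x\in[0,1]$ and $\alpha\ge0$, returns the
  least $y\in[x,1]$ with $v_i([x,y])=\alpha$, or reports that there is
  none.
\end{itemize}
A \emph{protocol} chooses each query deterministically from the earlier
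answers, and finally outputs disjoint measurable sets $X_1,\dots,X_n$. It
has \emph{$k$ rounds} if it asks its queries in at most $k$ batches, each
determined by the answers to the earlier batches. Its \emph{cost} is the
largest number of queries that it asks on any admissible input.
\end{definition}

For $0<\eps\le\tfrac1n$, let $\Qcake(n,\eps)$ be the least cost of a
protocol that always achieves $v_i(X_i)\ge\eps$ for all $i$. Let
$\Qcake_k(n,\eps)$ be the same quantity for protocols with $k$ rounds.
For $\tfrac1n\le\beta\le1$, let $\Qchore(n,\beta)$ be the least cost of a
protocol whose pieces always cover $[0,1]$ and satisfy $v_i(X_i)\le\beta$
for all $i$. A division is \emph{proportional} if it achieves
$\eps=\tfrac1n$ or $\beta=\tfrac1n$, respectively.

Our lower bounds use only positive valuations. For these the point $y$ in
a cut query is unique, so the rule for choosing it plays no role.

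\subsection{Example}

Let $n=3$ and $v_i([0,x])=x^i$. The three queries $\Cut_i(0,\tfrac13)$
return about $0.333$, $0.577$ and $0.693$. Agent $1$ has the leftmost
point and receives $[0,\tfrac13]$. The queries $\Cut_i(0,\tfrac23)$ for
$i=2,3$ return about $0.816$ and $0.874$. So agent $2$ receives the
interval from $\tfrac13$ to $0.816$, and agent $3$ receives the rest. The
three values are about $0.333$, $0.556$ and $0.456$. The protocol has
asked $S(3)=5$ queries.

\subsection{The function $S$}

We extend \eqref{eq:Sintro} to real $x\ge0$ by
\begin{equation}\label{eq:S}
  S(x)\ :=\
  \begin{cases}
    0 & \text{if }0\le x\le1,\\
    (j+1)x-2^j & \text{if }2^{j-1}\le x\le2^j,\ j\ge1.
  \end{cases}
\end{equation}
The pieces agree at their common ends, where $S(2^j)=j2^j$.

\begin{lemma}[Properties of $S$]\label{lem:S}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] $S$ is convex and nondecreasing.
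\item[\textup{(ii)}] For all $x,y\ge0$,
\begin{equation}\label{eq:split}
  S(x+y)\ \le\ x+y+S(x)+S(y).
\end{equation}
\item[\textup{(iii)}] For $x\ge1$, we have
$0\le S(x)-x\lgg x\le\sigma x$, where
$\sigma:=1-\lgg e+\lgg\lgg e\approx0.0861$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The slopes of the pieces are $0,2,3,4,\dots$, in this order.

(ii) Put $z=x+y$. If $z\le2$, then $S(z)=\max(0,2z-2)\le z$. If
$2^{j-1}\le z\le2^j$ with $j\ge2$, then $S(z/2)=jz/2-2^{j-1}$, so
$S(z)=z+2S(z/2)$. By convexity, $2S(z/2)\le S(x)+S(y)$.

(iii) Let $2^{j-1}\le x\le2^j$ and $y=2^j/x\in[1,2]$. Then
$S(x)/x-\lgg x=1-y+\lgg y$. This concave function of $y$ vanishes at $1$
and at $2$, and its maximum is $\sigma$, at $y=\lgg e$.
\end{proof}

The constant $\sigma$ is familiar from Gallager's bound on the redundancy
of Huffman codes \cite{Gallager78}.

\subsection{The functions $P_k$ and $S_k$}

For integers $k\ge1$ and $t\ge0$, let $P_k(t)$ be the largest value of
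$(q_1+1)\cdots(q_k+1)$ over nonnegative integers $q_j$ with sum $t$. If
two factors differ by at least $2$, moving one unit from the larger to
the smaller increases the product. So, for $0\le b<k$,
\begin{equation}\label{eq:P}
  P_k(ak+b)\ =\ (a+2)^b(a+1)^{k-b}.
\end{equation}
In particular,
\begin{equation}\label{eq:Pratio}
  \frac{P_k(t+1)}{P_k(t)}\ =\ \frac{\lfloor t/k\rfloor+2}{\lfloor t/k\rfloor+1}.
\end{equation}
Given $n$ and $k$, let $\tau$ be the integer with
$P_k(\tau)\le n<P_k(\tau+1)$, and write $\tau=ak+b$ with $0\le b<k$. We
keep this meaning of $\tau$, $a$ and $b$, and define
\begin{equation}\label{eq:Sk}
  S_k(n)\ :=\ n\tau+(a+2)\bigl(n-P_k(\tau)\bigr).
\end{equation}

\begin{lemma}[Properties of $S_k$]\label{lem:Sk}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $k\ge\lceil\lgg n\rceil$, then $S_k(n)=S(n)$.
\item[\textup{(ii)}] $kn^{1+1/k}-2kn<S_k(n)<kn^{1+1/k}$.
\item[\textup{(iii)}] If $t_1,\dots,t_n$ are nonnegative integers with
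sum less than $S_k(n)$, then
\begin{equation}\label{eq:kraftgap}
  \sum_{i=1}^n\frac1{P_k(t_i)}\ \ge\ 1+\frac1{(a+2)P_k(\tau)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_k(\tau)$.

(i) For $t\le k$ we have $P_k(t)=2^t$. If $n=2^k$, both sides equal $nk$.
Otherwise $\tau=\lfloor\lgg n\rfloor<k$ and $a=0$. So
$S_k(n)=(\tau+2)n-2^{\tau+1}$, which is \eqref{eq:S} with $j=\tau+1$.

(ii) By \eqref{eq:Pratio}, $(a+1)(n-P)<P$, so $(a+2)(n-P)<n$. Hence
$nak\le S_k(n)<n(\tau+1)\le n(a+1)k$. By \eqref{eq:P},
$a+1\le n^{1/k}<a+2$.

(iii) By \eqref{eq:Pratio},
\[
  \frac1{P_k(t)}-\frac1{P_k(t+1)}\ =\ \frac1{(\lfloor t/k\rfloor+2)P_k(t)},
\]
and the right side decreases with $t$. So the sequence $1/P_k(t)$ is
convex and lies above the line through its values at $\tau$ and $\tau+1$:
\[
  \frac1{P_k(t)}\ \ge\ \frac{a+2+\tau-t}{(a+2)P}\qquad(t\ge0).
\]
We sum this over $t=t_1,\dots,t_n$. By \eqref{eq:Sk}, the numerators add
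up to $(a+2)P+S_k(n)-\sum_it_i\ge(a+2)P+1$.
\end{proof}

\section{The Even--Paz Protocol on a Tree}\label{sec:upper}

The protocol of \cite{EvenPaz84} can follow any tree. A version with $k$
rounds appears in \cite{BranzeiPaparasRecker20}. We give the argument
because we need the exact count. The \emph{load} of a leaf of a rooted
tree is the sum, over its proper ancestors, of the number of children
minus one.

\begin{lemma}\label{lem:tree}
Consider an ordered rooted tree with $n$ leaves and depth at most $k$.
For the cake and for the chore, there is a proportional protocol with $k$
rounds whose pieces are intervals and whose cost is the sum of the loads
of the leaves.
\end{lemma}

\begin{proof}
Write $F_i(x)=v_i([0,x])$, and number the leaves $1,\dots,n$ from left to
right. We start with the cake. We put $y_0=0$ and $y_n=1$, and determine
$y_1,\dots,y_{n-1}$ from the root down. A node with the leaves
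$p+1,\dots,p'$ holds a group of $p'-p$ agents. The points $y_p$ and
$y_{p'}$ are already known, and every agent $i$ of the group satisfies
\begin{equation}\label{eq:inv}
  F_i(y_p)\ \le\ p/n,\qquad F_i(y_{p'})\ \ge\ p'/n .
\end{equation}
At the root this holds for the group of all agents.

Let the node have $d$ children, where child $c$ has the leaves
$p_{c-1}+1,\dots,p_c$. Every agent of the group is asked for the points
$x_{ic}=\Cut_i(0,p_c/n)$, $1\le c<d$. For $c=1,\dots,d-1$ in turn, child
$c$ receives the $p_c-p_{c-1}$ remaining agents with the smallest
$x_{ic}$, and $y_{p_c}$ is the largest of their points $x_{ic}$. Child $d$
receives the other agents. An agent of child $c<d$ has
$F_i(y_{p_c})\ge p_c/n$, and an agent of a later child has
$F_i(y_{p_c})\le p_c/n$. So \eqref{eq:inv} holds at every child.

The agent at leaf $p$ has $F_i(y_p)-F_i(y_{p-1})\ge\tfrac1n$. In
particular $y_{p-1}<y_p$, and this agent receives $[y_{p-1},y_p]$. The
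nodes of one depth are handled in one round, and the number of queries to
an agent is the load of its leaf.

For the chore we exchange ``smallest'' and ``largest'', which reverses
both inequalities in \eqref{eq:inv}. The agent at leaf $p$ then has
$F_i(y_p)-F_i(y_{p-1})\le\tfrac1n$, but the points need not increase. Put
$z_p=\max(y_0,\dots,y_p)$ and give this agent $[z_{p-1},z_p]$. These
intervals cover $[0,1]$, and each is a single point or is contained in
$[y_{p-1},y_p]$.
\end{proof}

\begin{proposition}\label{prop:upper}
For the cake and for the chore, there is a proportional protocol with $k$
rounds and cost $S_k(n)$ whose pieces are intervals.
\end{proposition}

\begin{proof}
We build a tree of depth $k$. On the first $b$ levels every node has
$a+2$ children, and on the next $k-1-b$ levels every node has $a+1$
children. This gives $M=P_k(\tau)/(a+1)$ nodes at depth $k-1$. By
\eqref{eq:Pratio}, $0\le n-P_k(\tau)<M$. We give $a+2$ children to
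$n-P_k(\tau)$ of these nodes and $a+1$ children to the others. The tree
has $n$ leaves. Of these, $(a+2)(n-P_k(\tau))$ have load $\tau+1$, and
the others have load $\tau$. Lemma~\ref{lem:tree} gives the claim.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\begin{equation}\label{eq:main}
  \Qcake(n,\tfrac1n)\ =\ \Qchore(n,\tfrac1n)\ =\ S(n).
\end{equation}
For every $\eta\in(0,1)$, both values are unchanged if only valuations in
$\cV_\eta$ are admissible.
\end{theorem}

\begin{theorem}\label{thm:rounds}
For all $n\ge2$, $k\ge1$ and $0<\eps\le\tfrac1n$,
\begin{equation}\label{eq:rounds}
  \Qcake_k(n,\eps)\ =\ S_k(n).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:eps}
For all $n\ge2$ and $0<\eps\le\tfrac1n$, we have $\Qcake(n,\eps)=S(n)$.
\end{corollary}

\begin{theorem}\label{thm:chore}
For all $n\ge2$ and $\tfrac1n\le\beta\le1$,
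\begin{equation}\label{eq:chore}
  S(1/\beta)\ \le\ \Qchore(n,\beta)\ \le\ S(\lceil1/\beta\rceil).
\end{equation}
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:main} to~\ref{thm:chore}}

The upper bounds follow from Proposition~\ref{prop:upper} and
Lemma~\ref{lem:Sk}(i). For Theorem~\ref{thm:chore} we apply them to
$\lceil1/\beta\rceil\le n$ of the agents, and the others receive nothing.
A single agent needs no query. The lower bounds are three propositions.
\begin{itemize}
\item Proposition~\ref{prop:chore} (Section~\ref{sec:chore}) gives
  $\Qchore(n,\beta)\ge S(1/\beta)$.
\item Proposition~\ref{prop:near} (Section~\ref{sec:near}) gives the bound
  $S(n)$ on $\cV_\eta$, for the cake and for the chore.
\item Proposition~\ref{prop:rounds} (Section~\ref{sec:rounds}) gives
  $\Qcake_k(n,\eps)\ge S_k(n)$.
\end{itemize}
A protocol of finite cost has $k$ rounds for every large $k$. So
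Corollary~\ref{cor:eps} follows from Theorem~\ref{thm:rounds} and
Lemma~\ref{lem:Sk}(i).

\subsection{Outline of the proofs}\label{ss:plan}

In each lower bound, a separate adversary answers the queries to each
agent. A valuation is \emph{consistent} for an agent if it gives all the
answers that this agent has given so far. The adversaries make sure that
every agent always has an admissible consistent valuation. This has two
consequences, which we use without further comment. The protocol stops
after a number of queries that is at most its cost. Moreover, its output
$X_i$ meets the guarantee for \emph{every} admissible valuation that is
consistent for agent $i$, since all of them lead to the same run.

Let agent $i$ answer $t_i$ queries. We bound $|X_i|$ by a function of
$t_i$ alone and sum over $i$. In Sections~\ref{sec:chore}
and~\ref{sec:near} this function is affine. For example, in the limit of
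Section~\ref{sec:chore} an agent can take at most the length
$t_i/S(1/\beta)$ of the chore. In Section~\ref{sec:rounds} the function is
$1/P_k(t_i)$, up to a vanishing error. There the adversary keeps many
consistent valuations that are concentrated on disjoint sets, and a batch
of $q$ queries divides their number by about $q+1$.

\section{The Splitting Adversary}\label{sec:adv}

Like the adversary of \cite{CsehFleiner20}, ours keeps a partition into
sets of known value. The sets need not be intervals. So a query with two
free endpoints splits a set into only two parts, the part inside the
queried interval and the part outside. The adversary ties the length of
each set to its value through the following functions. The sign $s$ will
be $+1$ for the chore and $-1$ for the cake.

\begin{definition}[Gauge]\label{def:gauge}
A \emph{gauge} with sign $s\in\{+1,-1\}$ is a sequence $f_0,\dots,f_T$ of
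continuous, strictly increasing functions on $[0,1]$ with $f_t(0)=0$ and
$f_0(1)=1$, such that
\begin{equation}\label{eq:gauge}
  s\bigl(f_{t+1}(u)+f_{t+1}(u')-f_t(u+u')\bigr)\ \ge\ 0
\end{equation}
whenever $t<T$, $u,u'\ge0$ and $u+u'\le1$.
\end{definition}

\begin{lemma}[Adversary]\label{lem:adv}
For every gauge there is a way to answer up to $T$ queries to one agent
with the following property. After $t$ queries there are a finite
partition $\cA$ of $[0,1]$ into \emph{cells} of positive length, and
weights $w(A)>0$ with sum $1$, such that:
\begin{enumerate}
\item[\textup{(i)}] every positive valuation $v$ with $v(A)=w(A)$ for all
$A\in\cA$ is consistent;
\item[\textup{(ii)}] every cell satisfies
$s\bigl(f_t(w(A))-|A|\bigr)\ge0$;
\item[\textup{(iii)}] if $\gamma<1$ and $|f_j(u)-u|\le\gamma u$ for all
$j$ and $u$, then every cell satisfies $\rho^{-t}\le w(A)/|A|\le\rho^t$,
where $\rho=\tfrac{1+\gamma}{1-\gamma}$.
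\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ the only cell is $[0,1]$, with weight
$1$. Suppose that the claims hold after $t<T$ queries, and write
$f=f_{t+1}$. For a cell $A$ of weight $w$ let
\begin{equation}\label{eq:g}
  g_A(u)\ :=\ |A|\,\frac{f(u)}{f(u)+f(w-u)}\qquad(0\le u\le w).
\end{equation}
This is a continuous, strictly increasing map from $[0,w]$ onto
$[0,|A|]$, and $g_A(u)+g_A(w-u)=|A|$. For an interval $I$ put
\[
  u_A(I):=g_A^{-1}\bigl(|A\cap I|\bigr),\qquad
  W(I):=\sum_{A\in\cA}u_A(I).
\]

The adversary answers $\Eval(x,y)$ with $W(I)$, where $I=[x,y]$. Now
consider $\Cut(x,\alpha)$. The function $y\mapsto W([x,y])$ is continuous
and vanishes at $y=x$. If $W([x,1])\ge\alpha$, the adversary returns a
point $y$ with $W([x,y])=\alpha$ and puts $I=[x,y]$. Otherwise it reports
that there is no such point and puts $I=[x,1]$.

In each case it replaces every cell $A$ by $A\cap I$, with weight
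$u_A(I)$, and $A\setminus I$, with weight $w(A)-u_A(I)$. A part of $A$
with weight $u$ then has length $g_A(u)$. In particular a part has weight
zero exactly when it has length zero, and such parts are dropped.

(i) A positive valuation $v$ that has the new weights also has the old
weights, so it gives the first $t$ answers. It also satisfies
$v(I)=W(I)$. This determines the last answer, because
$y\mapsto v([x,y])$ is strictly increasing.

(ii) Let $A'$ be a part of $A$ with weight $u>0$, and put
$Z=f(u)+f(w-u)$. By \eqref{eq:gauge} and the induction hypothesis,
$s(Z-|A|)\ge s(f_t(w)-|A|)\ge0$. So \eqref{eq:g} gives
\[
  s\bigl(f(u)-|A'|\bigr)\ =\ \frac{f(u)}Z\,s\bigl(Z-|A|\bigr)\ \ge\ 0 .
\]

(iii) With the same notation,
\[
  \frac u{|A'|}\ =\ \frac w{|A|}\cdot\frac{Z/w}{f(u)/u}.
\]
Both $Z/w$ and $f(u)/u$ lie in $[1-\gamma,1+\gamma]$, so the last factor
lies in $[\rho^{-1},\rho]$.
\end{proof}

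We write $\bar v$ for the valuation that has the constant density
$w(A)/|A|$ on each cell $A$. It is consistent by (i).

\section{Chores with Guarantee $\beta$}\label{sec:chore}

\begin{proposition}\label{prop:chore}
For $\tfrac1n\le\beta\le1$, we have $\Qchore(n,\beta)\ge S(1/\beta)$.
\end{proposition}

\begin{proof}
Consider a protocol of cost $T$. Put $m=1/\beta$, fix $\lambda>0$, and let
\begin{equation}\label{eq:choregauge}
  f_t(u)\ :=\ \frac{(t+\lambda)\,mu+S(mu)}{\lambda m+S(m)} .
\end{equation}
These functions are continuous and strictly increasing, with $f_t(0)=0$
and $f_0(1)=1$. With $x=mu$ and $y=mu'$, inequality \eqref{eq:gauge} for
$s=+1$ is exactly \eqref{eq:split}. So they form a gauge, and we answer
the queries to each agent by Lemma~\ref{lem:adv}.

Fix an agent $i$, and let $\cA'$ be the set of its final cells that meet
$X_i$ in positive length. For every $\xi\in(0,1)$ there is a positive
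valuation that gives each cell its weight and puts at least the fraction
$1-\xi$ of the weight of each $A\in\cA'$ on $A\cap X_i$. It is
consistent, so it gives $X_i$ a value of at most $\beta$. Letting
$\xi\to0$, we obtain
\begin{equation}\label{eq:touch}
  \sum_{A\in\cA'}m\,w(A)\ \le\ 1 .
\end{equation}
In particular $S(m\,w(A))=0$ for all $A\in\cA'$. Hence
\begin{equation}\label{eq:chorelen}
  |X_i|\ \le\ \sum_{A\in\cA'}|A|
  \ \overset{(a)}{\le}\ \sum_{A\in\cA'}f_{t_i}(w(A))
  \ \overset{(b)}{\le}\ \frac{t_i+\lambda}{\lambda m+S(m)},
\end{equation}
where (a) is Lemma~\ref{lem:adv}(ii), and (b) uses \eqref{eq:choregauge}
and \eqref{eq:touch}. The pieces cover $[0,1]$, so summing over $i$ gives
$S(m)\le T+n\lambda$. This holds for every $\lambda>0$, and therefore
$T\ge S(m)$.
\end{proof}

\section{Nearly Uniform Valuations}\label{sec:near}

On $\cV_\eta$ the adversary cannot move the whole weight of a cell into a
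piece or out of it. We therefore take a gauge that is very close to the
identity. Then a protocol loses more by using part of a cell than it can
gain from the weights.

\begin{proposition}\label{prop:near}
Let $0<\eta<1$. A protocol for the cake or for the chore that is
proportional for all valuations in $\cV_\eta$ asks at least $S(n)$ queries
on some input from $\cV_\eta$.
\end{proposition}

\begin{proof}
Let $s=+1$ for the chore and $s=-1$ for the cake. Put $T=S(n)$, and
suppose that the protocol always asks fewer than $T$ queries on
$\cV_\eta$.

(i) \emph{The gauge.} For $0\le t\le T$ and $0\le u\le1$ let
\begin{equation}\label{eq:phi}
  \varphi_t(u)\ :=\ tu+\frac{S(nu)-u\,S(n)}n .
\end{equation}
Then $\varphi_t(0)=0$, $\varphi_0(1)=0$, and
\begin{equation}\label{eq:phival}
  \varphi_t(\tfrac1n)\ =\ \frac1n\Bigl(t-\frac{S(n)}n\Bigr).
\end{equation}
Each $\varphi_t$ is convex and vanishes at $0$, so
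\begin{equation}\label{eq:super}
  \varphi_t(u)+\varphi_t(u')\ \le\ \varphi_t(u+u').
\end{equation}
On the other hand, \eqref{eq:split} with $x=nu$ and $y=nu'$ gives
\begin{equation}\label{eq:phisplit}
  \varphi_{t+1}(u)+\varphi_{t+1}(u')\ \ge\ \varphi_t(u+u').
\end{equation}
These finitely many piecewise linear functions have a common Lipschitz
constant $B>0$. For $0<\theta<1/B$ put
\[
  \gamma:=\theta B,\qquad
  \kappa:=\Bigl(\frac{1+\gamma}{1-\gamma}\Bigr)^{T}-1 .
\]
Both tend to $0$ with $\theta$. We fix $\theta$ so that
\begin{equation}\label{eq:small}
  \kappa+2\gamma\ \le\ \eta/2 ,
\end{equation}
and let $f_t(u):=u+s\theta\varphi_t(u)$. These functions are strictly
increasing because $\gamma<1$, and they satisfy \eqref{eq:gauge} by
\eqref{eq:phisplit}. So they form a gauge with sign $s$, and
$|f_t(u)-u|\le\gamma u$.

We answer the queries by Lemma~\ref{lem:adv}. By part (iii) of that
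lemma, the density of $\bar v$ always lies in $[1-\kappa,1+\kappa]$. So
$\bar v\in\cV_\eta$, and the protocol stops after fewer than $T$ queries.
By part (ii), the cells of an agent who has answered $t$ queries satisfy
\begin{equation}\label{eq:cell}
  s\bigl(|A|-w(A)\bigr)\ \le\ \theta\,\varphi_t(w(A)).
\end{equation}

(ii) \emph{An unfavorable valuation.} Fix an agent, with piece $X$ and
$t$ queries. For each cell let $d_A=\min(|A\cap X|,|A\setminus X|)$, and
put $d=\sum_Ad_A$. Let $Y$ be the union of the cells with
$|A\cap X|>|A\setminus X|$. The symmetric difference of $X$ and $Y$ has
length $d$.

We change $\bar v$ in every cell with $d_A>0$. We add
$s\eta d_A/(2|A\cap X|)$ to the density on $A\cap X$, and subtract
$s\eta d_A/(2|A\setminus X|)$ from the density on $A\setminus X$. The
value of the cell stays the same, and the density changes by at most
$\eta/2$. So the result $v$ lies in $\cV_\eta$ and is consistent. It
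satisfies
\begin{equation}\label{eq:shift}
  s\bigl(v(X)-\bar v(X)\bigr)\ =\ \eta d/2 .
\end{equation}
Since the division is proportional for $v$, the number
\begin{equation}\label{eq:surplus}
  e\ :=\ s\bigl(\tfrac1n-v(X)\bigr)
\end{equation}
is nonnegative. The set $Y$ is a union of cells, so $\bar v(Y)=v(Y)$. The
density of $v$ is at most $2$, and therefore
\begin{equation}\label{eq:Yclose}
  \bigl|\bar v(Y)-\tfrac1n\bigr|\ \le\ 2d+e .
\end{equation}

(iii) \emph{The length of the piece.} We have
\begin{equation}\label{eq:chain}
\begin{aligned}
  s\bigl(|X|-\bar v(X)\bigr)
  \ &\overset{(a)}{\le}\ s\bigl(|Y|-\bar v(Y)\bigr)+\kappa d\\
  &\overset{(b)}{\le}\ \theta\,\varphi_t\bigl(\bar v(Y)\bigr)+\kappa d\\
  &\overset{(c)}{\le}\ \theta\,\varphi_t(\tfrac1n)+\gamma(2d+e)+\kappa d .
\end{aligned}
\end{equation}
Here (a) holds because the density of $\bar v$ differs from $1$ by at most
$\kappa$. Step (b) sums \eqref{eq:cell} over the cells of $Y$ and applies
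\eqref{eq:super}. Step (c) uses \eqref{eq:Yclose} and the Lipschitz
constant. By \eqref{eq:shift} and \eqref{eq:surplus},
\[
  s\bigl(|X|-\tfrac1n\bigr)\ =\ s\bigl(|X|-\bar v(X)\bigr)-\eta d/2-e .
\]
We insert \eqref{eq:chain}. The coefficient of $d$ is then at most $0$ by
\eqref{eq:small}, and the coefficient of $e$ is $\gamma-1<0$. So
\begin{equation}\label{eq:nearlen}
  s\bigl(|X|-\tfrac1n\bigr)\ \le\ \theta\,\varphi_t(\tfrac1n).
\end{equation}

(iv) \emph{The sum over the agents.} The pieces of the cake are disjoint,
and the pieces of the chore cover $[0,1]$. In both cases
\eqref{eq:nearlen} and \eqref{eq:phival} give
\[
  0\ \le\ s\Bigl(\sum_{i=1}^n|X_i|-1\Bigr)
  \ \le\ \frac\theta n\Bigl(\sum_{i=1}^nt_i-S(n)\Bigr).
\]
So the protocol has asked at least $S(n)$ queries, a contradiction.
\end{proof}

\section{Cake Cutting in $k$ Rounds}\label{sec:rounds}

If the adversary of Section~\ref{sec:adv} answers $q$ queries one by one,
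it splits a cell $q$ times. We now want to lose only a factor $q+1$ for
the whole batch. The $q$ intervals of a batch can cut a cell into more
than $q+1$ parts, so we no longer fix the values of all parts. We use the
following result instead.

\begin{lemma}[Topological Tverberg theorem; B\'ar\'any, Shlosman, and
Sz\H{u}cs \textup{\cite{BaranyShlosmanSzucs81}}]\label{lem:tverberg}
Let $p$ be a prime, let $q\ge1$, and let $\Delta$ be a simplex with at
least $(p-1)(q+1)+1$ vertices. For every continuous map
$G:\Delta\to\mathbb R^q$ there are $p$ points in pairwise disjoint faces
of $\Delta$ at which $G$ takes the same value.
\end{lemma}

Fix $0<\delta<1$, and divide $[0,1]$ into $N$ \emph{grid intervals} of
length $1/N$. A \emph{grid measure} is a valuation whose density is
constant on each grid interval. It \emph{uses} the grid intervals on which
this density is positive. For a valuation $\mu$ define the positive
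valuation
\begin{equation}\label{eq:vmu}
  v_\mu(X)\ :=\ \delta\,|X|+(1-\delta)\,\mu(X).
\end{equation}
A \emph{reserve} of size $r$ for an agent is a list $\mu_1,\dots,\mu_r$ of
grid measures with two properties. No grid interval is used by two of
them, and $v_\mu$ is consistent for every $\mu$ in their convex hull.
Before the first round, the uniform measures on the grid intervals form a
reserve of size $N$.

\begin{lemma}[One round]\label{lem:round}
Suppose that an agent has a reserve of size $r$ and receives a batch of
$q\ge1$ queries. Let $p\le r/(q+1)$ be a prime. The batch can be answered
so that the agent then has a reserve of size $p$.
\end{lemma}

\begin{proof}
The convex hull $\Delta$ of the reserve is a simplex with $r$ vertices.
We encode each query as a real function of $\mu\in\Delta$. For
$\Eval(x,y)$ this function is $v_\mu([x,y])$. For $\Cut(x,\alpha)$ we
extend $v_\mu$ by the density $1$ on $(1,\infty)$, and take the unique
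$z\ge x$ with $v_\mu([x,z])=\alpha$. The number $z$ determines the answer,
which is $z$ if $z\le1$ and ``none'' otherwise.

Both functions are continuous. For a cut query this holds because the
extended densities are at least $\delta$. So if two of these valuations
differ by at most $\xi$ on every interval, their points $z$ differ by at
most $\xi/\delta$. Both functions also have convex level sets, because a
level set is given by one equation $v_\mu(I)=c$ with fixed $I$ and $c$,
and this equation is affine in $\mu$.

The $q$ functions form a continuous map $G:\Delta\to\mathbb R^q$. Since
$(p-1)(q+1)+1\le r$, Lemma~\ref{lem:tverberg} gives points
$\nu_1,\dots,\nu_p$ in pairwise disjoint faces with the same image. The
adversary gives the answers that this image encodes. The $\nu_j$ are grid
measures, and no grid interval is used by two of them, because the faces
are disjoint. Their convex hull lies in $\Delta$, so it agrees with the
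earlier answers. It lies in one level set of $G$, so it agrees with the
new answers.
\end{proof}

\begin{lemma}[Length of a piece]\label{lem:length}
Suppose that an agent has answered $t$ queries and has a reserve of size
$r$. Let $X$ be a measurable set with $v(X)>\delta$ for every positive
consistent valuation $v$. Then $|X|\ge(r-2t)/N$.
\end{lemma}

\begin{proof}
Call the points of $[0,1]$ that occur as endpoints in the queries, or are
returned by cut queries, the \emph{marks}. There are at most $2t$ marks.
So at least $r-2t$ measures of the reserve use no grid interval that has
a mark in its interior. Let $\mu$ be one of them. We show that $X$
contains a grid interval used by $\mu$. These intervals are different for
different $\mu$, so the lemma follows.

Suppose that $|J\setminus X|>0$ for every grid interval $J$ used by
$\mu$. We spread the mass $\mu(J)$ uniformly over $J\setminus X$, for each
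such $J$, and call the result $\mu'$. Then
$v_{\mu'}([0,x])=v_\mu([0,x])$ whenever $x$ is a mark or $x=1$. Since
$v_{\mu'}$ is positive, it gives the same answers as $v_\mu$, and so it is
consistent. But $v_{\mu'}(X)=\delta|X|\le\delta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rounds}
For $0<\eps\le\tfrac1n$, we have $\Qcake_k(n,\eps)\ge S_k(n)$.
\end{proposition}

\begin{proof}
Suppose that a protocol with $k$ rounds and guarantee $\eps$ has cost less
than $S_k(n)$. Put $\delta=\eps/2$, and let $N\to\infty$ with $n$ and $k$
fixed. Whenever an agent with a reserve of size $r$ receives $q\ge1$
queries in a round, we apply Lemma~\ref{lem:round} with the largest prime
$p\le r/(q+1)$.

By the prime number theorem, the largest prime up to $x$ is $(1-o(1))x$.
There are at most $k$ rounds, and every batch has fewer than $S_k(n)$
queries. So for large $N$ the required primes exist in every round.
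Moreover, if agent $i$ receives $q_{ij}\ge0$ queries in round $j$, the size
$r_i$ of its final reserve satisfies
\[
  r_i\ =\ \frac{(1-o(1))\,N}{\prod_{j=1}^k(q_{ij}+1)}
  \ \ge\ \frac{(1-o(1))\,N}{P_k(t_i)} .
\]
The error term is uniform, because only finitely many arrays $(q_{ij})$
are possible.

Every consistent valuation of agent $i$ gives $X_i$ a value of at least
$\eps>\delta$. The pieces are disjoint, so Lemma~\ref{lem:length} gives
\begin{equation}\label{eq:kraft}
  1\ \ge\ \sum_{i=1}^n|X_i|\ \ge\ \sum_{i=1}^n\frac1{P_k(t_i)}-o(1).
\end{equation}
Since $\sum_it_i<S_k(n)$, this contradicts \eqref{eq:kraftgap} for large
$N$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Exactness}

Theorems~\ref{thm:main} and~\ref{thm:rounds} have no error term.
Theorem~\ref{thm:chore} is exact when $1/\beta$ is an integer. Otherwise
its two bounds differ by less than $\lceil\lgg(1/\beta)\rceil+1$, which is
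the slope of $S$ between their arguments.

All cells in Lemma~\ref{lem:adv} are finite unions of intervals. So, if
the pieces of a protocol are finite unions of intervals, every valuation
in our proofs has a positive, piecewise constant density. The lower bounds
then hold already for this class of inputs.

\subsection{Comparison of the cake and the chore}

The two problems have the same complexity when the guarantee is exactly
$\tfrac1n$. They behave differently when it is relaxed by a factor $c$
with $1<c\le n$. For the cake, the guarantee $\tfrac1{cn}$ saves no query
(Corollary~\ref{cor:eps}). For the chore, the guarantee $\tfrac cn$ costs
$\tfrac nc\lgg\tfrac nc+O(\tfrac nc)$ queries, by Theorem~\ref{thm:chore}
and Lemma~\ref{lem:S}(iii). Up to rounding, the best use of the relaxation
is to leave all but $n/c$ of the agents out.

\subsection{Stronger queries}

The proof of Lemma~\ref{lem:adv} does not use that $I$ is an interval. It
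applies without change if an evaluation may name any measurable set. It
also applies if a cut query may name a nested family of measurable sets
$I_y$, $0\le y\le\ell$, with $|I_y|=y$, and ask for the $y$ with
$v_i(I_y)=\alpha$. So Theorems~\ref{thm:main} and~\ref{thm:chore} remain
true for these queries.

\subsection{Open questions}

\begin{enumerate}
\item[\textup{(a)}] Does proportional chore division in $k$ rounds need
$S_k(n)$ queries? This number suffices by Proposition~\ref{prop:upper},
and it is necessary for $k\ge\lceil\lgg n\rceil$ by
Theorem~\ref{thm:main}.
\item[\textup{(b)}] What is $\Qchore(n,\beta)$ when $1/\beta$ is not an
integer?
\item[\textup{(c)}] Does Theorem~\ref{thm:rounds} with $\eps=\tfrac1n$ hold
on $\cV_\eta$? Our proof uses densities that grow with $N$.
\item[\textup{(d)}] What is the exact number of cut queries if evaluations
are free? It is $O(n)$ by \cite{Arndt26}. Our lower bounds charge both
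kinds of queries equally and say nothing about it.
\end{enumerate}

\end{document}
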